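\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{ttheorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{The survival probability of a branching random walk\\ among disasters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gantert and Junk proved that a branching simple random walk on $\Z^d$ among Poissonian disasters survives if and only if its quenched mean growth rate $\gamma$ is positive. We extend this criterion to every random walk on a transitive space and make it quantitative. The survival probability is at most an explicit multiple of $\gamma^+$. If the walk can return to its starting point, then the probability of being alive at time $T$ is $O(\gamma^++T^{-1/2})$, and a surviving population grows exactly at rate $\gamma$. Both bounds are optimal in this generality.

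On $\Z^d$, for offspring of finite variance, we also prove polynomial lower bounds at and near criticality, for every jump rate. When the quenched and annealed exponents agree, we find the exact constants in the formulas of Haldane and Kolmogorov. The main tool is a differential inequality, which replaces the comparison with oriented percolation.
\end{abstract}

\section{Introduction}

We study particles which jump at rate $\kappa$ and are replaced at rate $\lambda$ by a random number of children with mean $m$. Each site is struck by disasters at the times of its own Poisson process, and a disaster removes all particles on that site. Gantert and Junk \cite{GJ} introduced this model for simple random walk on $\Z^d$. They showed that survival is decided by the sign of $\gamma=\lambda(m-1)+p$, where $p$ is the exponent of the quenched survival probability of a single walker. This paper is about the next question:
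\begin{center}
How likely is survival when $\gamma$ is zero or small,\\ and how much of the answer depends on the geometry of the walk?
\end{center}

The annealed mean population grows at rate $\lambda(m-1)-1$, which can be positive when $\gamma=0$. Annealed moments therefore do not see the transition in general. The proof of extinction at $\gamma=0$ in \cite{GJ} is a block construction going back to \cite{BG,GM}. It relies on the reflection symmetries of $\Z^d$, and it gives no rate.

We take a different route. At any given time, the quenched survival probabilities depend only on the future of the environment, and the mean population depends only on its past. Pairing the two gives a scalar differential inequality in which the geometry no longer appears.

Section \ref{sec:results} contains the results. In Section \ref{sec:crit} we prove the differential inequality, deduce extinction for $\gamma\le0$, and establish the estimates for one particle. Section \ref{sec:super} treats $\gamma>0$. The rate of extinction is bounded from above in Section \ref{sec:rate} and, on $\Z^d$, from below in Section \ref{sec:lower}. The exact asymptotics are derived in Section \ref{sec:weak}.

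\subsection{Definition and notation}

Let $G$ be a countable set with a distinguished site $o$, and let $J$ be a Markov kernel on $G$ with $J(x,x)=0$. We assume that $J$ is \textbf{transitive}: for each $x$ there is a bijection of $G$ which preserves $J$ and maps $o$ to $x$. Examples are random walks on countable groups, with no symmetry or moment assumption, and simple random walks on vertex-transitive graphs. Some results use the condition
\begin{equation}\label{R}\tag{R}
J^{\ell_0}(o,o)>0\quad\text{for some }\ell_0\ge1,
\end{equation}
which holds for every irreducible walk.

The environment $\omega$, with law $Q$, consists of independent Poisson processes of rate one indexed by $G$. Their points are the \textbf{disasters}. A path is \textbf{hit} at time $t$ if a disaster occurs at time $t$ at its position. Let $X$ be the walk started at $o$ which jumps according to $J$ at rate $\kappa>0$, and put
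\begin{equation}\label{pdef}
S(t):=P_\omega\big(X\text{ is not hit in }(0,t]\big),\qquad p:=\lim_{t\to\infty}\frac1t\E\log S(t)=\sup_{t>0}\frac1t\E\log S(t).
\end{equation}
We check in Section \ref{sec:crit} that the limit exists and lies in $(-\infty,-1]$.

The branching process starts with one particle at $o$. Particles move as independent copies of $X$. At rate $\lambda>0$ a particle is replaced, at its position, by $k$ children with probability $q(k)$. We assume that $m:=\sum_kkq(k)\in(1,\infty)$; for $m\le1$ the annealed mean population is at most $e^{-t}$. Let $V(t)$ be the population at time $t$ when disasters are ignored, and $X(t,v)$ the position of $v\in V(t)$. Let $Z(t)\subseteq V(t)$ consist of the particles whose ancestral path is not hit in $(0,t]$. We write $P_\omega$ for the \textbf{quenched} law, $\P$ for the \textbf{annealed} law, and $\E$ for expectation under $\P$ or $Q$. Set
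\[
\beta:=\lambda(m-1),\qquad\gamma:=\beta+p,\qquad\theta(T):=\P(Z(T)\ne\emptyset),\qquad\theta(\infty):=\P(Z\text{ survives}),
\]
and
\[
a_1:=\lambda\sum_{k\ge1}(k-1)q(k)\ge\beta,\qquad a_2:=\lambda\sum_{k\ge2}\binom k2q(k)\in[a_1,\infty].
\]
The process is \textbf{subcritical}, \textbf{critical} or \textbf{supercritical} according as $\gamma<0$, $\gamma=0$ or $\gamma>0$.

\subsection{Previous results}

For simple random walk on $\Z^d$, Shiga \cite{Sh} proved that $t^{-1}\log S(t)\to p$ almost surely, that $p<-1$ for small $\kappa$, and that $p=-1$ for $d\ge3$ and large $\kappa$. Junk \cite{J} showed that $p$ is nondecreasing in $\kappa$. The result we improve is the following.

\begin{ttheorem}[Gantert and Junk \cite{GJ}]
For simple random walk on $\Z^d$, one has $P_\omega(Z\text{ survives})>0$ for $Q$-almost all $\omega$ if and only if $\gamma>0$.
\end{ttheorem}

They also obtain exponential growth on survival, at an unspecified rate. In a discrete-time model on $\Z^d$ without disasters, Comets and Yoshida \cite{CY} settled the non-critical cases and found the growth rate under a moment condition. Garet and Marchand \cite{GM} proved extinction at criticality for that model.

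Rates are known for processes with finitely many types in an i.i.d.\ environment. There the critical survival probability has order $T^{-1/2}$ under suitable assumptions \cite{Ko,LPP}. See \cite{BK} for nearly critical processes with one type. In the spatial setting, the quenched survival probability solves a Fisher--KPP equation with multiplicative noise. Non-rigorous arguments for such equations predict that the order parameter vanishes at least linearly at the transition \cite{TGM,Mu}. We are not aware of earlier rigorous bounds on the critical exponents of the present model when $p<-1$.

\subsection{The main results}\label{sec:results}

\begin{theorem}\label{thm:main}
For every transitive kernel $J$,
\begin{equation}\label{linear}
\P(Z\text{ survives})\le\frac{(\lambda(m-1)+p)^+}{\lambda(m-1+q(0))}=\frac{\gamma^+}{a_1}.
\end{equation}
If $\gamma>0$, then $P_\omega(Z\text{ survives})>0$ for $Q$-almost all $\omega$. In particular, survival is possible if and only if $\gamma>0$.
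\end{theorem}

For binary branching, \eqref{linear} says that the process survives no better than a birth and death process with birth rate $\lambda$ and death rate $|p|$.

\begin{theorem}\label{thm:rate}
Assume \eqref{R}.
\begin{itemize}
\item[(i)] There is $C=C(J,\kappa)$ such that for all $\lambda$, $q$ and $T\ge1$,
\[
\theta(T)\le C\big(\gamma^++T^{-1/2}\big).
\]
\item[(ii)] Almost surely on $\{Z\text{ survives}\}$, one has $t^{-1}\log|Z(t)|\to\gamma$.
\end{itemize}
\end{theorem}

No moment of $q$ beyond the first is needed. In this generality the order in (i) cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $G=\{0,1\}$, $\gamma\ge0$ and $a_2\le A<\infty$. Then $\theta(T)\ge c(\gamma+T^{-1/2})$ for all $T\ge1$, where $c=c(\kappa,A)>0$.
\end{proposition}

On $\Z^d$ the survival probability is bounded by power laws from both sides, for every jump rate.

\begin{theorem}\label{thm:lower}
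Let $J$ be an irreducible random walk of finite range on $\Z^d$, let $\gamma\ge0$ and $a_2\le A<\infty$. There is $c=c(J,\kappa,A)>0$ such that
\[
\theta(\infty)\ge c\gamma^{8d+12}\qquad\text{and}\qquad\theta(T)\ge cT^{-2d-3}\quad\text{for all }T\ge1.
\]
\end{theorem}

For the last result, consider the mean-one martingale $W(t):=e^tS(t)$ and put $w:=1/\sup_t\E[W(t)^2]\in[0,1]$.

\begin{theorem}\label{thm:weak}
Let $J$ be transitive and let $q$ have finite variance. If $w>0$, then $p=-1$ and $\theta(\infty)\ge w\gamma/a_2$. Whenever $p=-1$, with $\lambda_c:=1/(m-1)$,
\[
\lim_{\lambda\downarrow\lambda_c}\frac{\theta(\infty)}{\gamma}=\lim_{T\to\infty}T\,\theta(T)\big|_{\lambda=\lambda_c}=\frac{2(m-1)\,w}{\sum_kk(k-1)q(k)}.
\]
\end{theorem}

The constant $w$ is explicit. We have $\E[W(t)^2]=E[e^{L_t}]$, where $L_t$ is the time that two independent walks spend together before $t$. For simple random walk on $\Z^d$, $L_\infty$ is exponential with mean $g_d/(2\kappa)$, where $g_d$ is the expected number of visits of the discrete-time walk to the origin. Hence
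\[
w=\Big(1-\frac{g_d}{2\kappa}\Big)^+.
\]
For binary branching, $d\ge3$ and $\gamma>0$, we obtain $w\gamma/\lambda\le\theta(\infty)\le\gamma/\lambda$, with $w\to1$ as $\kappa\to\infty$. So the constant in \eqref{linear} is optimal.

We do not determine the exact exponents on $\Z^d$ when $p<-1$, and those of Theorem \ref{thm:lower} are not expected to be sharp. We also leave open the conjecture in \cite{GJ} that the survival region is convex. The predictions in \cite{TGM,Mu} suggest the following.

\begin{conjecture}
For simple random walk on $\Z^d$ with $p<-1$, one has $\theta(\infty)=o(\gamma)$ as $\gamma\downarrow0$.
\end{conjecture}

\subsection{Some more notation}

Let $\F_t$ be generated by the disasters up to time $t$, and $\G_t$ by $\F_t$ and the particles up to time $t$. Under $P^{s,x}_\omega$ the walk, or the branching process, starts from $x$ at time $s$. Put
\[
Y(s,t):=e^{\beta(t-s)}\1\{X\text{ is not hit in }(s,t]\}.
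\]
For bounded $h$ on $G$ define
\[
M_{s,t}h(x):=E^{s,x}_\omega\big[Y(s,t)h(X(t))\big]=E^{s,x}_\omega\sum_{v\in Z(t)}h(X(t,v)).
\]
These operators satisfy $M_{r,s}M_{s,t}=M_{r,t}$. We write
\[
M(t):=M_{0,t}1(o)=e^{\beta t}S(t),\qquad\nu_t(h):=\frac{M_{0,t}h(o)}{M(t)},\qquad b(t):=pt-\E\log S(t)\ge0.
\]
Thus $\nu_t$ is an $\F_t$-measurable probability measure on $G$. Further, let
\[
S_{s,t}(x):=P^{s,x}_\omega(X\text{ is not hit in }(s,t]),\qquad u_{s,t}(x):=P^{s,x}_\omega(Z(t)\ne\emptyset).
\]
These fields are independent of $\F_s$. By transitivity, their laws at a site depend only on $t-s$.

Let $f$ be the generating function of $q$. For $z\in[0,1]$ put
\[
\psi(z):=\lambda\big(mz-1+f(1-z)\big)=\lambda z^2\sum_{k\ge2}q(k)\sum_{i=0}^{k-2}(k-1-i)(1-z)^i.
\]
This function is convex and increasing, and
\begin{equation}\label{psi}
a_1z^2\le\psi(z)\le a_2z^2,\qquad\lim_{z\downarrow0}\psi(z)/z^2=a_2.
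\end{equation}
If $a_2<\infty$, then $E[|V(t)|(|V(t)|-1)]=2e^{\beta t}B(t)$, where $B(t):=a_2(e^{\beta t}-1)/\beta$. The genealogy is independent of the motion, so for $h\ge0$,
\begin{equation}\label{pairs}
E^{s,x}_\omega\Big[(|Z(s+t)|-1)\sum_{v\in Z(s+t)}h(X(s+t,v))\Big]\le2B(t)\,M_{s,s+t}h(x).
\end{equation}

Finally, \textbf{thinning at rate $\delta\in[0,\gamma]$} means killing each particle independently at rate $\delta$. The thinned process is of the same type as $Z$. It has the same $a_1$ and $a_2$, and $\gamma$ is replaced by $\gamma-\delta$. Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $J$ and $\kappa$ and may change from line to line.

\section{The critical and the subcritical case}\label{sec:crit}

We need two propositions. The first concerns a single particle.

\begin{proposition}\label{prop:mom}
For every $k\ge1$ we have $\E|\log S(1)|^k<\infty$. Under \eqref{R}, moreover,
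\[
\sup_{x,y}\E\big|\log P^{0,x}_\omega\big(X\text{ is not hit in }(0,1]\,\big|\,X(1)=y\big)\big|^k<\infty,
\]
where the supremum is over the pairs for which the conditioning is defined.
\end{proposition}

Since $S(t)=S(s)\nu_s(S_{s,t})$, Jensen's inequality gives
\begin{equation}\label{super}
\log S(t)\ge\log S(s)+\nu_s(\log S_{s,t}).
\end{equation}
Hence $\log S(t)$ has all moments, and $\E\log S(t)$ is superadditive and nonincreasing. This justifies \eqref{pdef}, and $p\le-1$ follows from $\E S(t)=e^{-t}$.

The second proposition is the central estimate of the paper.

\begin{proposition}\label{prop:key}
Let $R(T):=\E\sup_{t\le T}(pt-\log S(t))$. For all $T>0$,
\[
a_1\int_0^T\theta(t)\dd t\le\gamma^+T+\log(1+a_1T)+R(T).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} (the bound \eqref{linear})]
It is enough to show that $R(T)=o(T)$. Put
\[
\chi_{s,t}:=\E\log S(t-s)-\nu_s(\log S_{s,t}).
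\]
Then $\E[\chi_{s,t}|\F_s]=0$. By Jensen's inequality and \eqref{super},
\begin{gather}
\|\chi_{s,t}\|_k\le\|\log S(t-s)-\E\log S(t-s)\|_k,\label{chi1}\\
p(t-s)-\log\frac{S(t)}{S(s)}\le b(t-s)+\chi_{s,t}.\label{chi2}
\end{gather}
Fix $\ell>0$. Since $S$ is nonincreasing, for $t\in[(k-1)\ell,k\ell]$ we have
\[
pt-\log S(t)\le|p|\ell+kb(\ell)+\sum_{i=1}^k\chi_{(i-1)\ell,i\ell}.
\]
The sum is a martingale in $k$ with increments bounded in $L^2$. Doob's inequality therefore gives $\limsup_TR(T)/T\le b(\ell)/\ell$, and this tends to zero as $\ell\to\infty$.
\end{proof}

\subsection{A differential inequality}

\begin{lemma}\label{lem:kpp}
For $s\le t\le T$,
\begin{equation}\label{kpp}
u_{s,T}=M_{s,t}u_{t,T}-\int_s^tM_{s,r}\psi(u_{r,T})\dd r.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and $x$, and let $H(t):=M_{s,t}u_{t,T}(x)$. Decompose $u_{t,T}$ according to the first branching time and apply $M_{s,t}$. Since $\lambda+\beta=\lambda m$, this gives
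\[
H(t)=e^{-\lambda m(T-t)}H(T)+\int_t^T\lambda e^{-\lambda m(r-t)}M_{s,r}\big[1-f(1-u_{r,T})\big](x)\dd r.
\]
So $H$ is Lipschitz, and for almost every $t$,
\[
H'(t)=\lambda mH(t)-\lambda M_{s,t}\big[1-f(1-u_{t,T})\big](x)=M_{s,t}\psi(u_{t,T})(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $H(t):=M_{0,t}u_{t,T}(o)=M(t)\nu_t(u_{t,T})$. Then $H$ is nondecreasing, $H(0)\ge e^{-\lambda T}S(T)>0$ and $H(T)=M(T)$. By Lemma \ref{lem:kpp}, \eqref{psi} and the Cauchy--Schwarz inequality,
\[
H'(t)\ge a_1M(t)\nu_t(u_{t,T}^2)\ge a_1\frac{H(t)^2}{M(t)}.
\]
Integrating the resulting inequality for $1/H$ over $[t,T]$, we get
\begin{equation}\label{agresti}
\nu_t(u_{t,T})\le\frac{M(t)^{-1}}{M(T)^{-1}+a_1\int_t^TM(s)^{-1}\dd s}.
\end{equation}
Up to the factor $-a_1$, the right side is a logarithmic derivative. Therefore
\[
a_1\int_0^T\nu_t(u_{t,T})\dd t\le\log\Big(1+a_1\int_0^T\frac{M(T)}{M(t)}\dd t\Big)\le\log(1+a_1T)+\sup_{t\le T}\log\frac{M(T)}{M(t)}.
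\]
Now take expectations. Since $\nu_t$ and $u_{t,T}$ are independent, $\E\nu_t(u_{t,T})=\theta(T-t)$. On the right side, use
\[
\log\frac{M(T)}{M(t)}=\gamma(T-t)+(\log S(T)-pT)+(pt-\log S(t))
\]
together with $\E\log S(T)\le pT$.
\end{proof}

Inequality \eqref{agresti} is a spatial version of Agresti's bound \cite{Ag} for branching processes in a varying environment. The integration in $t$ follows Molchan's approach to persistence probabilities \cite{Mo}; see also \cite{AGP}.

\subsection{A uniform moment bound}

For simple random walk on $\Z^d$, a stronger bound on negative moments is proved in \cite{GJ} by stochastic orders. For logarithmic moments a direct argument works.

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Let $P^*$ be the law of the walk on $[0,1]$, either free or, under \eqref{R}, conditioned to go from $x$ to $y$. Let $\eta$ be the $P^*$-probability of not being hit. It suffices to show that
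\begin{equation}\label{tail}
Q\big(\eta<e^{-Cj^2}\big)\le Ce^{-j/2}\qquad\text{for all integers }j\ge1.
\end{equation}

Let $\mathcal N$ be the number of jumps. We first claim that $P^*(\mathcal N\ge j)\ge e^{-Cj^2}$. This is clear for the free walk. For the conditioned walk, $P^*(\mathcal N=n)$ is proportional to $\kappa^nJ^n(x,y)/n!$, and $J^{n+j\ell_0}(x,y)\ge J^{\ell_0}(o,o)^jJ^n(x,y)$. Thus $P^*(\mathcal N=n+j\ell_0)\ge e^{-Cj^2}P^*(\mathcal N=n)$ for $n<j$. Summing over $n<j$ proves the claim.

Condition on $\mathcal N=n\ge j$ and on the successive positions $x_0,\dots,x_n$. We may take the unordered jump times $U_1,\dots,U_n$ to be independent and uniform on $[0,1]$. Condition also on $U_{j+1},\dots,U_n$, and consider the paths
\[
X_i(t):=x_{i+\#\{l>j\,:\,U_l\le t\}},\qquad0\le i\le j,\quad t\ge0.
\]
The walk is at $X_i(t)$ when exactly $i$ of $U_1,\dots,U_j$ are at most $t$. Note that $X_i(t)\ne X_{i+1}(t)$.

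Let $\sigma_0:=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $X_i$ is hit. Under $Q$ the increments $\sigma_{i+1}-\sigma_i$ are independent exponential variables of rate one. The set $D$ of times in $(0,1]$ at which some $X_i$ is hit is a Poisson process of rate at most $j+1$. Let $E$ be the event that $\sigma_{j+1}>1$ and that all gaps in $D\cup\{0,1\}$ are at least $e^{-j}$. Then
\[
Q(E^c)\le\frac1{(j+1)!}+\big((j+1)^2+2(j+1)\big)e^{-j}\le Ce^{-j/2}.
\]

Suppose that $E$ occurs and that $U_i\in(\sigma_i\wedge1-e^{-j},\sigma_i\wedge1)$ for $1\le i\le j$. At a time $t\in D\cap[\sigma_i,\sigma_{i+1})$ the walk is then at $X_i(t)$. If $t>\sigma_i$, it is not hit, by the definition of $\sigma_{i+1}$. If $t=\sigma_i$, the only disaster at that time is at $X_{i-1}(t)\ne X_i(t)$. So on $E$ the conditional probability of not being hit is at least $e^{-j^2}$.

It follows that $\eta\ge e^{-j^2}P^*(\mathcal N\ge j)P^*(E\,|\,\mathcal N\ge j)$. By Fubini's theorem and Markov's inequality, the last factor is at least $1/2$ outside a set of $Q$-probability $Ce^{-j/2}$. This proves \eqref{tail}.
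\end{proof}

\subsection{A concentration inequality}

We use the martingale method as in \cite{CY,GJ}.

\begin{proposition}\label{prop:conc}
Assume \eqref{R}. For an integer $t\ge1$, let $N_i:=\E[\log S(t)|\F_i]-\E\log S(t)$. For each $k\ge2$ there is $C_k$, independent of $i$ and $t$, such that
\[
\E\big[|N_i-N_{i-1}|^k\,\big|\,\F_{i-1}\big]\le C_k,\qquad\|\log S(t)-\E\log S(t)\|_k\le C_k\sqrt t.
\]
Moreover, $t^{-1}\log S(t)\to p$ almost surely.
\end{proposition}

\begin{proof}
Let $S^{(i)}$ be the value of $S(t)$ after deleting the disasters in $(i-1,i]$. Then
\[
S(t)/S^{(i)}=\sum_{x,y}\alpha_{x,y}\eta_{x,y}.
\]
Here $\eta_{x,y}$ is the probability that the bridge from $(i-1,x)$ to $(i,y)$ is not hit, and $\alpha$ is a probability vector which depends only on the disasters outside $(i-1,i]$. By Jensen's inequality and Proposition \ref{prop:mom}, the variable $\Delta:=\log(S^{(i)}/S(t))\ge0$ satisfies
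\[
\E[\Delta^k|\F_{i-1}]\le\sup_{x,y}\E|\log\eta_{x,y}|^k<\infty.
\]
Since $N_i-N_{i-1}=\E[\Delta|\F_{i-1}]-\E[\Delta|\F_i]$, the first bound follows. The second follows by Burkholder's inequality. The last claim follows from the case $k=4$, the Borel--Cantelli lemma and the monotonicity of $S$.
\end{proof}

\section{The supercritical case}\label{sec:super}

Fix $\ell>0$. Let $F_1,F_2,\dots$ be independent copies of the random generating function $z\mapsto E_\omega[z^{|Z(\ell)|}]$, and put $\varrho:=\lim_kF_1\circ\dots\circ F_k(0)$. This is the quenched extinction probability of a one-type branching process in an i.i.d.\ environment. By \cite{SW,AK}, we have $\varrho<1$ almost surely provided that
\begin{equation}\label{SW}
0<\E\log F_1'(1)<\infty\qquad\text{and}\qquad\E\log(1-F_1(0))>-\infty.
\end{equation}
Comets and Yoshida \cite{CY} compare their model with such a process one step at a time. Doing this for long blocks removes the need for particles to return to the origin.

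\begin{lemma}\label{lem:compare}
If $Z$ starts from any configuration of $n$ particles, then $\P(Z\text{ dies out})\le\E[\varrho^n]$.
\end{lemma}

\begin{proof}
Let $F^x$ be the quenched generating function of the number of descendants at time $(k+1)\ell$ of a particle at $(k\ell,x)$. It has the law of $F_1$ and is independent of $\G_{k\ell}$. On the event that $Z(k\ell)$ consists of $j\ge1$ particles at $x_1,\dots,x_j$, H\"older's inequality gives
\[
\E\big[z^{|Z((k+1)\ell)|}\,\big|\,\G_{k\ell}\big]=\E\prod_{i=1}^jF^{x_i}(z)\le\E\big[F_{k+1}(z)^j\big].
\]
By induction on $k$, we get $\E[z^{|Z(k\ell)|}]\le\E[(F_1\circ\dots\circ F_k(z))^n]$ for all $z\in[0,1]$. Take $z=0$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (supercritical case)]
The variable $F_1'(1)$ has the law of $M(\ell)$, and $P_\omega(Z(\ell)\ne\emptyset)\ge e^{-\lambda\ell}S(\ell)$. So \eqref{SW} holds for large $\ell$. Apply Lemma \ref{lem:compare} to $n$ particles at $o$. This gives
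\[
\E\big[(1-P_\omega(Z\text{ survives}))^n\big]\le\E[\varrho^n]\to0\qquad\text{as }n\to\infty,
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(ii)]
We may assume that $\gamma>0$. The quenched mean of $\sup_{t\in[k,k+1]}|Z(t)|$ is at most a constant, depending on $\lambda$ and $m$, times $M(k)$. By Proposition \ref{prop:conc}, $\sum_ke^{-(\gamma+\varepsilon)k}M(k)<\infty$ almost surely for every $\varepsilon>0$. This gives the upper bound.

For the lower bound we percolate the family tree, as in \cite{Ly}. Let $0<\delta<\gamma$ and $E:=\{\inf_te^{-\delta t}|Z(t)|>0\}$. Given $Z$, the process thinned at rate $\delta$ survives with probability at most $\inf_te^{-\delta t}|Z(t)|$. By Theorem \ref{thm:main} it survives with positive probability, so $\P(E)>0$. Considering the descendants of one particle, we find $\P(E|\G_k)\ge\P(E)$ on $\{Z(k)\ne\emptyset\}$. By L\'evy's zero-one law, $E$ occurs almost surely on survival. Now let $\delta\uparrow\gamma$.
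\end{proof}

\section{The rate of extinction}\label{sec:rate}

Assume \eqref{R}. To use Proposition \ref{prop:key} at scale $\sqrt T$ we need to control $b$, and concentration alone does not give $b(t)=O(\sqrt t)$. The way around this is that a large value of $b(t)$ itself makes survival unlikely.

\begin{lemma}\label{lem:two}
For integers $n\ge0$ and $t\ge1$,
\begin{gather}
R(2^n)\le C2^{n/2}+\sum_{j=0}^nb(2^j),\label{chain}\\
\theta(t)\le\frac{C}{b(t)^2}\sum_{i=0}^{t-1}\theta(i)+e^{\gamma t-b(t)/2}.\label{stop}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rate}(i)]
The claim is trivial for $\gamma>1$. If $\gamma<-1/2$, then Proposition \ref{prop:conc} gives, for integer $t$,
\[
\theta(t)\le\E[1\wedge M(t)]\le Q(N_t>t/4)+e^{-t/4}\le C/t.
\]
So let $-1/2\le\gamma\le1$. Then $a_1\ge\beta\ge1/2$.

Fix $n_0\ge0$ with $\gamma^+2^{n_0/2}\le1$, and let $K:=\max_{n\le n_0}2^{n/2}\theta(2^n)$. Since $\theta$ is nonincreasing, it suffices to bound $K$ by a constant: we can then take the largest $n_0$ with $2^{n_0}\le T\wedge(\gamma^+)^{-2}$.

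We may assume that $K\ge1$. Suppose that the maximum is attained at $n$, and put $L:=2^n$. For $t=2^j\le L$, monotonicity gives
\[
\sum_{i<t}\theta(i)\le1+\sum_{l<j}2^l\theta(2^l)\le CK\sqrt t,\qquad\theta(t)\ge\frac K{\sqrt L}.
\]
Hence one of the two terms on the right of \eqref{stop} is at least $K/(2\sqrt L)$. If it is the first, then $b(t)^2\le C\sqrt{tL}$. If it is the second, then $b(t)\le2\gamma^+t+\log(4L)\le2\sqrt t+\log(4L)$. In both cases
\[
b(t)\le C(tL)^{1/4},
\]
with $C$ independent of $K$. Now \eqref{chain} gives $R(L)\le C\sqrt L$, and Proposition \ref{prop:key} yields
\[
a_1K\sqrt L=a_1L\theta(L)\le\sqrt L+\sqrt{a_1L}+C\sqrt L.
\]
Since $a_1\ge1/2$, this bounds $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
For an integer $k\le2^n$, the interval $(0,k]$ is a disjoint union of dyadic intervals, with at most one of each length. By \eqref{chi2} and the monotonicity of $S$,
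\[
R(2^n)\le|p|+\sum_{j=0}^n\Big(b(2^j)+\E\max_{0\le i<2^{n-j}}\big|\chi_{i2^j,(i+1)2^j}\big|\Big).
\]
By \eqref{chi1} and Proposition \ref{prop:conc} with fourth moments, the expected maximum is at most $C2^{(n-j)/4}2^{j/2}$. Summing over $j$ proves \eqref{chain}.

The martingale $(N_i)$ of Proposition \ref{prop:conc} is also a martingale for $(\G_i)$, with the same bound on its conditional variances. On $\{Z(t)\ne\emptyset\}$ we have $N_t=\sum_{i=1}^t(N_i-N_{i-1})\1\{Z(i-1)\ne\emptyset\}$. The terms of this sum are orthogonal, so
\[
\E[N_t^2;Z(t)\ne\emptyset]\le C\sum_{i<t}\theta(i).
\]
By Chebyshev's inequality, $\P(Z(t)\ne\emptyset,N_t>b(t)/2)$ is bounded by the first term in \eqref{stop}. On $\{N_t\le b(t)/2\}$ we have
\[
P_\omega(Z(t)\ne\emptyset)\le M(t)=e^{\gamma t-b(t)+N_t}\le e^{\gamma t-b(t)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
With $H$ as in the proof of Proposition \ref{prop:key}, the upper bound in \eqref{psi} gives $H'(t)\le a_2H(t)(u_{t,T}(0)+u_{t,T}(1))$. Since $H(0)\le1$ and $H(T)=M(T)$, it follows that
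\begin{equation}\label{finite}
\E\log^+M(T)\le2a_2\int_0^T\theta(t)\dd t.
\end{equation}
Letting $T\to\infty$, we obtain $\theta(\infty)\ge\gamma/(2a_2)$.

By thinning, it remains to treat $\gamma=0$. At each disaster, $\nu_t$ becomes a point mass and $S(t)$ is multiplied by $(1\pm e^{-2\kappa\tau})/2$, where $\tau$ is the time since the previous disaster. The times $\tau$ are exponential of rate two, the signs are fair, and all of them are independent. So $\log S(t)$ is a renewal-reward process whose rewards have finite variance. By the central limit theorem for such processes, $(\log S(T)-pT)/\sqrt T$ converges in law to a nondegenerate centered Gaussian variable. Hence $\E\log^+M(T)\ge c\sqrt T$ for large $T$.

For large $K$ and all $T\ge1$, \eqref{finite} and Theorem \ref{thm:rate}(i) now give
\[
\frac{c}{2A}\sqrt{KT}\le\int_0^{KT}\theta(t)\dd t\le C\sqrt T+KT\theta(T).
\]
Choose $K$ so large that $c\sqrt K/(2A)\ge2C$.
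\end{proof}

\section{Lower bounds on $\Z^d$}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. Constants may also depend on $A$.

\subsection{The critical process}

By thinning and monotonicity, it suffices to prove $\theta(T)\ge cT^{-2d-3}$ for $\gamma=0$ and integer $T$. In this case $\beta=|p|$. The idea is that a small survival probability produces a stopping line with few particles on it. If such lines existed from almost all space-time points, we could concatenate them and obtain $\gamma<0$.

For integers $i\le n$, define $\varphi_{i,n}$ by
\[
\varphi_{n,n}:=1,\qquad\varphi_{i,n}:=1\wedge M_{i,i+1}\varphi_{i+1,n}.
\]
Let $\sigma$ be the first integer $j\ge i$ with $\varphi_{j,n}(X(j))=1$. Iterating the definition gives
\begin{equation}\label{cut}
\varphi_{i,n}(x)=E^{i,x}_\omega[Y(i,\sigma)].
\end{equation}
Call $(i,x)$ \textbf{fertile} if $\varphi_{i,i+T}(x)>e^{-1}$. This event depends only on the disasters in $(i,i+T]$. Let $\pi$ be its probability. The desired bound follows from the next lemma.

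\begin{lemma}\label{lem:fertile}
We have (i) $\theta(T)\ge c\pi/T$ and (ii) $\pi\ge cT^{-2d-2}$.
\end{lemma}

\begin{proof}
\textbf{Part (i).} Let $B:=B(1)$ and $\delta:=1/(2(B+1)T)$. For numbers $z_v\in[0,1]$, Bonferroni's inequality reads
\begin{equation}\label{bonf}
1-\prod_v(1-z_v)\ge\sum_vz_v-\frac12\sum_{v\ne v'}z_vz_{v'}.
\end{equation}
Together with \eqref{pairs}, it shows that $u_{i,n}\ge(1-B\delta)M_{i,i+1}h$ whenever $0\le h\le\delta\wedge u_{i+1,n}$. By backward induction, $u_{i,n}\ge\delta(1-B\delta)^{n-i}\varphi_{i,n}$. In particular $u_{0,T}\ge\frac\delta2\varphi_{0,T}$, which gives (i).

\textbf{Part (ii).} Fix $\omega$. We define stopping times of the walk, starting with $\sigma_0:=0$. If $(\sigma_k,X(\sigma_k))$ is fertile, put $\sigma_{k+1}:=\sigma_k+T$. Otherwise, let $\sigma_{k+1}$ be the time from \eqref{cut} with $i=\sigma_k$ and $n=\sigma_k+T$. In both cases $1\le\sigma_{k+1}-\sigma_k\le T$. The conditional mean of $Y(\sigma_k,\sigma_{k+1})$ is at most $e^{\beta T}$ in the first case and at most $e^{-1}$ in the second. Let $\Phi_k$ be the number of fertile points among $(\sigma_l,X(\sigma_l))$, $l<k$. Then
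\[
Y(0,\sigma_k)\exp\big(k-(\beta T+1)\Phi_k\big)
\]
is a $P_\omega$-supermartingale.

Take a large integer $n$, and let $k^*$ be the first $k$ with $\sigma_k\ge nT$. Then $n\le k^*\le nT$ and $Y(0,nT+T)\le e^{\beta T}Y(0,\sigma_{k^*})$. With $r:=\lceil n/(2\beta T+2)\rceil$, optional stopping gives
\begin{equation}\label{few}
E_\omega[Y(0,nT+T);\Phi_{k^*}<r]\le e^{\beta T-n/2}.
\end{equation}

Choose an integer $L=L(J,\kappa)$ such that the $\ell^1$-length of the walk on $[0,nT]$ exceeds $LnT$ with probability at most $e^{-(\beta+1)nT}$. A \textbf{chain} is a sequence of fertile points $(i_1,x_1),\dots,(i_r,x_r)$ such that $0\le i_l<nT$, $i_{l+1}\ge i_l+T$ and $\sum_l|x_l-x_{l-1}|_1\le LnT$, where $x_0:=0$. If $\Phi_{k^*}\ge r$ and the length of the walk is at most $LnT$, then a chain exists. So if there is no chain, \eqref{few} implies
\begin{equation}\label{small}
M(nT+T)\le2e^{\beta T-n/2}.
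\end{equation}

We count chains as for greedy lattice animals \cite{CGGK}. The points of a chain use disjoint time intervals of the environment. The expected number of chains is therefore at most
\[
\binom{nT}{r}2^{dr}\binom{LnT+dr}{dr}\pi^r\le\big(C(nT/r)^{d+1}\pi\big)^r\le\big(CT^{2d+2}\pi\big)^r.
\]
If $CT^{2d+2}\pi<1$, then \eqref{small} holds with probability tending to one as $n\to\infty$. This contradicts $t^{-1}\log M(t)\to\gamma=0$.
\end{proof}

\subsection{The nearly critical process}

We first deduce that
\begin{equation}\label{brate}
b(t)\le Ct^{2/3}\qquad\text{for integers }t\ge1.
\end{equation}
Indeed, apply the bound just proved to the critical process with binary branching. By Proposition \ref{prop:conc} with $k=6(2d+3)$,
\[
ct^{-2d-3}\le\E[1\wedge M(t)]\le Q(N_t>b(t)/2)+e^{-b(t)/2}\le Ct^{k/2}b(t)^{-k}+e^{-b(t)/2}.
\]
This implies \eqref{brate}.

\begin{proof}[Proof of the bound on $\theta(\infty)$ in Theorem \ref{thm:lower}]
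Since $\gamma\le a_2\le A$, thinning allows us to assume that $\gamma\in(0,1]$ is small. Apply Lemma \ref{lem:compare} with $\ell:=\lceil K\gamma^{-3}\rceil$, where $K$ is a large constant.

By \eqref{brate} and Proposition \ref{prop:conc}, the variables $\log F_i'(1)$ have mean at least $\gamma\ell/2$ and variance at most $C\ell$. Let $\Sigma_k$ be their partial sums. By the H\'ajek--R\'enyi inequality, the event
\[
E:=\{\Sigma_k\ge k\gamma\ell/4\text{ for all }k\}
\]
has probability at least $1-C/(\gamma^2\ell)\ge1/2$. On $E$ we have $\Sigma_k\ge k$.

By \eqref{pairs}, $F_i''(1)\le2B(\ell)F_i'(1)$. On $E$, the second moment method for the law with generating function $F_1\circ\dots\circ F_k$ therefore gives
\[
\frac1{1-F_1\circ\dots\circ F_k(0)}\le e^{-\Sigma_k}+\sum_{i=1}^k\frac{F_i''(1)}{F_i'(1)^2}e^{-\Sigma_{i-1}}\le1+2B(\ell)\le e^{C_0\ell}
\]
for a constant $C_0$. Thus $\E[\varrho^n]\le3/4$ for $n\ge e^{C_0\ell}$. By Lemma \ref{lem:compare},
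\[
\theta(\infty)\ge\tfrac14\,\P\big(|Z(T)|\ge e^{C_0\ell}\big)\qquad\text{for every }T.
\]

Take $T:=2C_0\ell/\gamma\le C\gamma^{-4}$. The process thinned at rate $\gamma$ is critical, so
\[
cT^{-2d-3}\le\E\big[1\wedge e^{-\gamma T}|Z(T)|\big]\le\P\big(|Z(T)|\ge e^{C_0\ell}\big)+e^{-C_0\ell}.
\]
For small $\gamma$ the last term is at most half of the left side. Hence $\theta(\infty)\ge c\gamma^{4(2d+3)}$.
\end{proof}

\section{The case $p=-1$}\label{sec:weak}

Fix $q$ with finite variance. Put $\bar\gamma:=\beta-1$, so that $\E M(t)=e^{\bar\gamma t}$. We abbreviate $u_T:=u_{0,T}(o)$ and $u_\infty:=P_\omega(Z\text{ survives})$. Theorem \ref{thm:weak} follows from two matching estimates.

\begin{lemma}\label{lem:low}
If $w>0$, then
\[
\frac1{\theta(T)}\le e^{-\bar\gamma T}+\frac{a_2}w\int_0^Te^{-\bar\gamma r}\dd r.
\]
\end{lemma}

\begin{lemma}\label{lem:up}
Fix $t>0$ and $\varepsilon\in(0,1)$. There is $\delta>0$ such that, for all $\lambda\in[\lambda_c,2\lambda_c]$ and $T\in[t,\infty]$ with $\theta(T)\le\delta$,
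\[
\E\psi(u_T)\ge(1-\varepsilon)\,a_2\,\E[W(t)^2]\,\theta(T)^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
If $w>0$, Lemma \ref{lem:low} gives $\theta(\infty)\ge w\bar\gamma/a_2>0$ whenever $\beta>1$. By Theorem \ref{thm:main}, this forces $p=-1$.

Now assume that $p=-1$, so that $\bar\gamma=\gamma$. The claimed limit is the value of $w/a_2$ at $\lambda_c$. Both lower bounds follow from Lemma \ref{lem:low} if $w>0$, and they are trivial if $w=0$.

Take expectations in \eqref{kpp} with $s=0$. For $\gamma=0$ we choose $t=T$, and for $\gamma>0$ we choose $t=1$ and let $T\to\infty$. This gives, respectively,
\[
\theta(T)=1-\int_0^T\E\psi(u_r)\dd r\qquad\text{and}\qquad\gamma\,\theta(\infty)=\E\psi(u_\infty).
\]
By Theorem \ref{thm:main}, $\theta(T)\to0$ in the first case, and $\theta(\infty)\to0$ as $\lambda\downarrow\lambda_c$ in the second. By Lemma \ref{lem:up}, both $(1/\theta)'(T)$ for almost all large $T$, and $\gamma/\theta(\infty)$ for small $\gamma$, are at least $(1-\varepsilon)a_2\E[W(t)^2]$. Let $\varepsilon\downarrow0$ and $t\to\infty$.
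\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
Put
\[
h_s:=M_{s,T}1,\qquad I_s:=a_2\int_s^Th_r(X(r))\dd r,\qquad\underline u_s(x):=E^{s,x}_\omega\Big[\frac{Y(s,T)}{1+I_s}\Big].
\]
Along each path, $(1+I_s)^{-1}=1-a_2\int_s^Th_r(X(r))(1+I_r)^{-2}\dd r$. By the Markov property,
\[
\underline u_s=h_s-a_2\int_s^TM_{s,r}g_r\dd r,\qquad g_r(x):=h_r(x)E^{r,x}_\omega\Big[\frac{Y(r,T)}{(1+I_r)^2}\Big].
\]
The Cauchy--Schwarz inequality gives $g_r\ge\underline u_r^2$. By \eqref{kpp} and \eqref{psi}, the difference $D_s:=u_{s,T}-\underline u_s$ solves
\[
D_s=\int_s^TM_{s,r}\big[k_r-U_rD_r\big]\dd r,
\]
where $k_r:=a_2(g_r-\underline u_r^2)+a_2u_{r,T}^2-\psi(u_{r,T})$ and $U_r:=a_2(u_{r,T}+\underline u_r)$ are bounded and nonnegative. The unique bounded solution of this linear equation is given by the Feynman--Kac formula:
\[
D_s(x)=E^{s,x}_\omega\int_s^TY(s,r)\,e^{-\int_s^rU_t(X(t))\dd t}\,k_r(X(r))\dd r\ge0.
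\]
So $\theta(T)\ge\E\underline u_0(o)$. Applying the Cauchy--Schwarz inequality under the annealed law, we get
\[
\frac{e^{2\bar\gamma T}}{\theta(T)}\le\E\big[Y(0,T)(1+I_0)\big]=e^{\bar\gamma T}+a_2\int_0^T\E\big[M_{0,r}(h_r^2)(o)\big]\dd r.
\]
By independence, the last integrand equals $e^{\bar\gamma r}e^{2\bar\gamma(T-r)}\E[W(T-r)^2]$, which is at most $e^{\bar\gamma(2T-r)}/w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
Let $K:=a_2\E[W(t)^2]/a_1$, which does not depend on $\lambda$. If $\E[u_T^2]\ge K\theta(T)^2$, the claim follows from \eqref{psi}. So assume that $\E[u_T^2]<K\theta(T)^2$.

The first particle may stay at $o$ until time $t$ without branching or being hit. This shows that $\E[u_T^2]\ge e^{-(2\lambda+2\kappa+1)t}\E[u_{T-t}^2]$. Next, apply \eqref{bonf} to the survival probabilities of the particles in $Z(t)$, and average over the disasters after time $t$. Using $\E[u_{t,T}(x)u_{t,T}(y)]\le\E[u_{T-t}^2]$ and \eqref{pairs}, we find
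\[
\E[u_T|\F_t]\ge M(t)\big(\theta(T-t)-B(t)\E[u_{T-t}^2]\big)\ge W(t)\theta(T)(1-C'\delta),
\]
provided that $C'\delta<1$. Here $C'$ depends only on $t$, $q$, $J$ and $\kappa$, and we used that $M(t)\ge W(t)$ for $\lambda\ge\lambda_c$. Since $\psi$ is convex and increasing,
\[
\E\psi(u_T)\ge\E\psi\big(W(t)\theta(T)(1-C'\delta)\big).
\]
Finally, $W(t)\le e^t$, and $\psi(z)/(a_2z^2)$ does not depend on $\lambda$ and tends to one as $z\downarrow0$. The claim follows for small $\delta$.
\end{proof}

\end{document}
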